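# Likelihood asymptotics for logistic mixed models with any number of crossed factors and random slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the exact marginal likelihood of a logistic mixed model is locally asymptotically normal and has an asymptotically normal, efficient local maximizer. The model may contain any number of crossed factors, their interactions, and correlated random slopes. Some factors may have a bounded number of observations per level, with arbitrary incidence. The others may have replication that diverges at any rate, however slow. The relative sizes of the factors are unrestricted. The proof uses no Laplace approximation.

## 1. Introduction

Generalized linear mixed models (GLMMs) are the standard tool for discrete data classified by crossed factors. A typical psycholinguistic experiment has a binary response, subjects crossed with items, and correlated random intercepts and slopes for both [2]. Rating data often have further factors, and most raters contribute only a few ratings. The likelihood of such a model is one integral over all the random effects. It does not factor over independent clusters, so classical theory does not apply.

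For linear models, Lyu, Sisson and Welsh [16] obtained the limit distribution of likelihood estimators in the balanced two-way layout with interaction, at unrestricted growth rates. Jiang, Wand and Ghosh [14] treated two crossed factors with random slopes. Both papers use the explicit Gaussian likelihood. GLMMs with independent clusters are treated in [13] and [9].

Crossed GLMMs are singled out in [16] as a particularly difficult case. Jiang [11] proved consistency by a subset argument, which was extended in [7]. The closest earlier result is that of Jiang [12], who proved asymptotic normality through a second-order Laplace approximation. To our knowledge, that work concerns two factors with scalar effects and growing replication. Other work replaces the likelihood by a composite or variational criterion [3, 19]. We know of no published limit distribution for the exact estimator with three or more crossed factors, or with crossed random slopes. This paper supplies one.

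Given the random effects, the responses $y_1,\dots,y_N\in\{0,1\}$ are independent, with

$$
\operatorname{logit}\Pr(y_e=1)=\eta_e=x_e^T\beta+\sum_t z_{et}^Tu_{t,j_t(e)},\qquad u_{tj}=\Gamma_tv_{tj}+\alpha_{tj},\qquad \alpha_{tj}\sim N(0,\Sigma_t). \tag{1}
$$

The sum is over a fixed finite set of random *terms*, and $j_t(e)$ is the level of term $t$ to which observation $e$ belongs. The vector $z_{et}$ consists of the coordinates of $x_e\in\mathbb R^p$ in a set $\mathcal L_t$. The $v_{tj}$ are level covariates, which may be absent, and the $\Sigma_t$ are unstructured.

A term is *dense* if its replication diverges and *sparse* if its replication stays bounded. The parameters fall into three groups.

1. **Slow coefficients:** the $\beta_l$ with $l\in\mathcal L_t$ for some dense $t$. Their information is of the order of the number of levels of the smallest such term.
2. **Dense-term parameters:** $\Gamma_t$ and $\Sigma_t$ for dense $t$. Their information is of the order of the number of levels of $t$.
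3. **Fast parameters:** the other $\beta_l$, together with $\Gamma_t$ and $\Sigma_t$ for sparse $t$. Their information is of order $N$.

The observed score is the conditional expectation of the score that would be available if the effects were seen. We modify that complete-data score, almost without changing its conditional expectation, until it is nearly a function of the data. Sparse effects are removed by finitely many Gibbs sweeps, and dense effects by a nonlinear change of variables. The Brascamp–Lieb inequality bounds the remainder. Passing from complete to observed likelihood ratios follows Le Cam and Yang [15]; see also [4].

Section 2 sets out notation, Section 3 states the results, and Section 4 explains their use. Section 5 contains the proofs and Section 6 discusses limitations.

## 2. Notation

Let $\mathcal D$ and $\mathcal S$ be the sets of dense and sparse terms. Either may be empty.

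The dense terms are built from $d\ge0$ crossed factors with $n_1,\dots,n_d$ levels. Observation $e$ lies in a cell $i(e)$ of the resulting table, which has $n=n_1\cdots n_d$ cells. A dense term is a nonempty set $t\subseteq\{1,\dots,d\}$. It has $n_t=\prod_{k\in t}n_k$ levels, and $j_t(e)$ is the subvector $i(e)_t$. Singletons are main effects and larger sets are interactions. A sparse term is a nonrandom partition of the observations into levels.

Let $\theta$ collect $\beta$, the $\Gamma_t$ and the distinct entries of the $\Sigma_t$. We also write $\theta$ for the true value. Let $\ell$ be the exact log-likelihood given the covariates and cells.

For slow $l$, put $\nu_l=\min\{n_t:t\in\mathcal D,\ l\in\mathcal L_t\}$. The diagonal matrix $K$ has entry $\nu_l$ for a slow coefficient, $n_t$ for a parameter of the dense term $t$, and $N$ for a fast parameter. Set

$$
S_N=K^{-1/2}\nabla\ell(\theta),\qquad \mathcal I_N=\operatorname{Var}S_N,\qquad \theta_h=\theta+K^{-1/2}h .
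$$

Padding with zeros so that both objects are indexed by the slow coordinates, define

$$
\bar\alpha=\sum_{t\in\mathcal D}n_t^{-1}\sum_j\alpha_{tj},\qquad V=\operatorname{Var}\bar\alpha=\sum_{t\in\mathcal D}n_t^{-1}\Sigma_t .
$$

The matrix $V$ lies between two constant multiples of $\operatorname{diag}(1/\nu_l)$.

Let $b(\eta)=\log(1+e^\eta)$. Let $(x,u)$, with $u=(u_t)_{t\in\mathcal D}$, be distributed as the covariates and dense effects of one observation. Put

$$
w(x,u)=b''\Big(x^T\beta+\sum_{t\in\mathcal D}z_t^Tu_t\Big),\qquad |a|_w^2=E(wa^2).
$$

Let $\mathcal A$ be the linear space of functions

$$
a(x,u)=\sum_{t\in\mathcal D}z_t^Tc_t(u_s:s\in\mathcal D,\ s\subseteq t),
$$

where each $c_t$ is bounded and has bounded derivatives of all orders.

## 3. Asymptotic Normality Theorem

**Condition A.** There is a constant $\Delta$ for which the following hold.

1. Model (1) holds at a fixed $\theta$ with every $\Sigma_t$ positive definite. The $x_e$ are i.i.d. and bounded, with $E(xx^T)$ nonsingular. Their first coordinate is one and belongs to every $\mathcal L_t$. For each $t$, the $v_{tj}$ are i.i.d., bounded and centred, with nonsingular covariance $M_t$. The laws of the covariates are fixed. All covariates, all $\alpha_{tj}$ and the cells are mutually independent.
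2. $N\to\infty$, every $n_k\to\infty$, and $n_t/N\to0$ for every $t\in\mathcal D$.
3. Each level of a sparse term contains between $1$ and $\Delta$ observations. For each $t\in\mathcal S$, at least $N/\Delta$ pairs of observations share a level of $t$ and no level of any other sparse term.
4. One of the following holds.
   - (a) The cells $i(e)$ are i.i.d., and every cell has probability between $1/(\Delta n)$ and $\Delta/n$.
   - (b) The cells are nonrandom, each contains between $N/(\Delta n)$ and $\Delta N/n$ observations, and $\mathcal S$ is empty.
   - (c) The cells are nonrandom and all contain the same bounded number of observations, at least two. The only sparse term is the cell itself.

**Theorem 1.** *Suppose Condition A holds.*

*(i) For large $N$, the eigenvalues of $\mathcal I_N$ are bounded away from zero and infinity. Moreover, $\mathcal I_N^{-1/2}S_N\xrightarrow{D}N(0,I)$.*

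*(ii) The function*

$$
h\mapsto \ell(\theta_h)-\ell(\theta)-h^TS_N+\tfrac12h^T\mathcal I_Nh
$$

*and its first two derivatives converge to zero in probability, uniformly on bounded sets.*

*(iii) With probability tending to one, $\ell$ has a local maximizer $\hat\theta$ such that*

$$
K^{1/2}(\hat\theta-\theta)=\mathcal I_N^{-1}S_N+o_p(1).
$$

*Hence $\mathcal I_N^{1/2}K^{1/2}(\hat\theta-\theta)\xrightarrow{D}N(0,I)$. Also $-K^{-1/2}\nabla^2\ell(\hat\theta)K^{-1/2}=\mathcal I_N+o_p(1)$, and $2\{\ell(\hat\theta)-\ell(\theta)\}\xrightarrow{D}\chi^2_{\dim\theta}$.*

**Corollary 2.** *Suppose Condition A holds. For slow $l$ and dense $t$,*

$$
\hat\beta_l-\beta_l=\bar\alpha_l+o_p(\nu_l^{-1/2}),
$$

$$
\hat\Gamma_t-\Gamma_t=\frac1{n_t}\sum_j\alpha_{tj}v_{tj}^TM_t^{-1}+o_p(n_t^{-1/2}),\qquad
\hat\Sigma_t=\frac1{n_t}\sum_j\alpha_{tj}\alpha_{tj}^T+o_p(n_t^{-1/2}).
$$

*The vector of slow coefficient estimators, the individual $\hat\Gamma_t$ and $\hat\Sigma_t$ for dense $t$, and the vector of fast estimators are asymptotically independent.*

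*If $\mathcal S$ is empty, then $N^{1/2}(\hat\beta_{\rm fast}-\beta_{\rm fast})\xrightarrow{D}N(0,J^{-1})$, where*

$$
g^TJg=\inf_{a\in\mathcal A}E\{w\,(x_{\rm fast}^Tg+a)^2\}. \tag{2}
$$

We make three remarks on the scope of these results.

1. When $d=0$, Condition A4(a) is empty. The theorem then covers every design with bounded replication in which the terms are unconfounded in the sense of A3. No randomization or connectivity is needed, although no individual effect can be estimated consistently.
2. Under A4(a), the table may be almost entirely empty, and dense and sparse factors may be crossed with each other. An example is raters with a few ratings each, crossed with items and occasions that receive many.
3. By (ii) and Hájek's convolution and local minimax theorems [18, Chapter 8], $\hat\theta$ is efficient along any subsequence on which $\mathcal I_N$ converges.

## 4. Interpreting and Using the Results

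Theorem 1 justifies Wald intervals based on the observed information of the exact likelihood. The user need not decide which terms are dense, because $K$ cancels from the studentized statistic.

For dense terms, no integration is needed to compute standard errors. The asymptotic covariance of the slow coefficients is $\sum_t\Sigma_t/n_t$, and that of $\operatorname{vec}\hat\Gamma_t$ is $M_t^{-1}\otimes\Sigma_t/n_t$. The estimator $\hat\Sigma_t$ behaves like a Gaussian sample covariance matrix. To first order, nothing is lost on these parameters by observing binary rather than normal responses.

Consider the layout of [16], with $n_1$ rows, $n_2$ columns and $m\ge2$ replicates per cell. Conditions A4(b) and A4(c) cover $m\to\infty$ and bounded $m$, respectively. With random intercepts, the four rates $n_1$, $n_2$, $n_1n_2$ and $N$ of the linear model reappear, again with no restriction on their ratios.

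Formula (2) is the weighted projection that arises when the effects are treated as fixed parameters [8]. The fixed-effects estimator generally has a bias of order $\sum_tn_t/N$, which matters unless $\sum_tn_t=o(N^{1/2})$. The marginal likelihood estimator is correctly centred whenever $\sum_tn_t=o(N)$.

## 5. Proofs

It suffices to show that every subsequence has a further subsequence along which the conclusions hold. We therefore pass to subsequences freely, and assume that bounded sequences of variances converge.

Write $P$ for the true joint law of the data and effects, and $\|\cdot\|$ for the norm in $L^2(P)$. The constants $c$ and $C$ are positive and do not depend on $N$. We use three $\sigma$-fields:

- $\mathcal Y$ is generated by the observed data;
- $\mathcal G$ is generated by the covariates, the cells and the dense effects $u_{\mathcal D}$;
- $\mathcal Y^+$ is generated by $\mathcal Y$ and $\mathcal G$.

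Let $u(i)$ denote the dense effects in cell $i$. Put $W_e=b''(\eta_e)$ and $w_e=w(x_e,u(i(e)))$. Since $|b'''|\le b''\le1/4$,

$$
e^{-|\zeta|}\le b''(\eta+\zeta)/b''(\eta)\le e^{|\zeta|}. \tag{3}
$$

Hence $1/W_e$ and $1/w_e$ have bounded moments of all orders, and $E(W_e^{\pm1}\mid\mathcal G)\le Cw_e^{\pm1}$.

Join two observations when they share a sparse level. This graph has bounded degree. Call a family $(\tau_e)$ *local* if $\tau_e$ depends only on variables attached to observations within a bounded distance of $e$.

The average of a local family with bounded fourth moments has variance tending to zero. Indeed, for all but $o(N^2)$ pairs, the two neighbourhoods share no sparse level and, with probability $1-o(1)$, no dense level. We call this the *law of large numbers*.

### 5.1. Proof of Theorem 1 and Corollary 2

*Step 1: complete-data models.* Fix $h$. Let $\delta$ and $N^{-1/2}\dot\beta$ be the changes from $\theta$ to $\theta_h$ in the slow and fast coefficients, extended by zeros where necessary. For dense $t$, put $\lambda_t=n_t^{-1}\Sigma_t(V^{-1}\delta)_{\mathcal L_t}$. Then

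$$
\sum_tz_t^T\lambda_t=x^T\delta,\qquad \sum_tn_t|\lambda_t|^2\le C\delta^TV^{-1}\delta\le C|h|^2 .
$$

For $a\in\mathcal A$, write $a_e=a(x_e,u(i(e)))$ and $r_e=x_e^T\dot\beta+a_e$. Define a law $Q_a$ as follows. The effects have the distribution given by $\theta_h$, except that $\lambda_t$ is added to the mean of each dense effect. The linear predictor is $\eta_e+N^{-1/2}r_e$, where $\eta_e$ uses the true $\beta$.

Under $Q_0$, the data follow model (1) at $\theta_h$. Under $Q_a$, they are generated as under $Q_0$, but with each dense effect $u_{tj}$ replaced by $u_{tj}+N^{-1/2}c_t$. When the terms are ordered by inclusion, this replacement is triangular, and it is invertible for large $N$.

For Gaussian $X$, the Kullback–Leibler divergence of $X+N^{-1/2}c(X)$ from $X$ is $O(1/N)$, because the term of order $N^{-1/2}$ vanishes on integration by parts. By the chain rule, the divergence between the laws of the data under $Q_a$ and $Q_0$ is $O(\sum_{t\in\mathcal D}n_t/N)=o(1)$. Writing $\Lambda(h)=\exp\{\ell(\theta_h)-\ell(\theta)\}$, we obtain

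$$
E\big|E(dQ_a/dP\mid\mathcal Y)-\Lambda(h)\big|\to0. \tag{4}
$$

Let $s_t$ be the derivative of the log density of $u_{tj}$ in the direction given by the $(\Gamma_t,\Sigma_t)$ components of $h$. Put

$$
T_{\mathcal D}=\delta^TV^{-1}\bar\alpha+\sum_{t\in\mathcal D}n_t^{-1/2}\sum_js_t(u_{tj}),
$$

$$
T(a)=N^{-1/2}\Big[\sum_er_e\{y_e-b'(\eta_e)\}+\sum_{t\in\mathcal S}\sum_js_t(u_{tj})\Big].
$$

Then $T_{\mathcal D}$ is $\mathcal G$-measurable and $E\{T(a)\mid\mathcal G\}=0$. Taylor expansion and the law of large numbers give

$$
\log(dQ_a/dP)=T_{\mathcal D}+T(a)-\tfrac12\operatorname{Var}\{T_{\mathcal D}+T(a)\}+o_p(1). \tag{5}
$$

*Step 2: the observed score.* Differentiating under the integral gives $E\{T_{\mathcal D}+T(0)\mid\mathcal Y\}=h^TS_N$. In particular, $\mathcal I_N$ is bounded.

Let $T_0(a)=T(a)-T(0)$, so that $\|T_0(a)\|\le C|a|_w$. Integration by parts in the posterior distribution of the dense effects gives

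$$
E\{T_0(a)\mid\mathcal Y\}=N^{-1/2}E\Big\{\sum_{t\in\mathcal D}\sum_j\big(c_t^T\Sigma_t^{-1}\alpha_{tj}-\operatorname{div}_{u_t}c_t\big)\ \Big|\ \mathcal Y\Big\}.
$$

For each $t$, the summands are independent and centred given the level covariates and the effects of the terms strictly contained in $t$. The right side therefore tends to zero in $L^2$.

With $T^+(a)=E\{T(a)\mid\mathcal Y^+\}$ and $U=T_{\mathcal D}+T^+(a)$, it follows that

$$
\|E(U\mid\mathcal Y)-h^TS_N\|\to0. \tag{6}
$$

The space $\mathcal A$ is separable under $|\cdot|_w$, and $T^+(a)$ is uniformly Lipschitz in $a$. We may thus assume that $\|T^+(a)\|$ converges for every $a$. Set

$$
J(h)=\inf_{a\in\mathcal A}\lim_N\|T^+(a)\|^2 .
$$

Given $\varepsilon\in(0,1)$, choose $a$ such that

$$
\lim_N\|T^+(a)\|^2\le J(h)+\varepsilon^2. \tag{7}
$$

Lemma 5 and (6) yield

$$
\limsup_N\|U-h^TS_N\|\le C\varepsilon, \tag{8}
$$

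where $C$ does not depend on $\varepsilon$ or $a$.

By Lemma 2, $U$ is asymptotically $N(0,\sigma^2)$ with $\sigma^2=\lim\operatorname{Var}T_{\mathcal D}+\lim\|T^+(a)\|^2$. This variance is bounded uniformly in $\varepsilon$. Letting $\varepsilon\to0$ shows that $h^TS_N$ is asymptotically normal and that

$$
\lim h^T\mathcal I_Nh=\lim\operatorname{Var}T_{\mathcal D}+J(h). \tag{9}
$$

The first term is at least $c$ times the squared norm of the non-fast part of $h$. By Lemma 6, the second is at least $c$ times the squared norm of the fast part. This proves (i).

*Step 3: the likelihood ratio.* Put $\Lambda^+=E(dQ_a/dP\mid\mathcal Y^+)$ and $X=\exp(U-\sigma^2/2)$.

By (5) and Lemma 2, $dQ_a/dP$ equals $X$ times a factor whose conditional law given $\mathcal Y^+$ tends, in probability, to a fixed lognormal law with mean one. Truncating that factor and taking conditional expectations gives $\Lambda^+\ge X-o_p(1)$. Since $E\Lambda^+=1$, for every $L>0$,

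$$
\limsup E|\Lambda^+-X\wedge L|\le1-\lim E(X\wedge L)\le\omega(L),
$$

where $\omega(L)\to0$ as $L\to\infty$, uniformly in $\varepsilon$.

Let $X'=\exp(h^TS_N-h^T\mathcal I_Nh/2)$, which is $\mathcal Y$-measurable. The map $s\mapsto e^s\wedge L$ is $L$-Lipschitz. Hence (4) and (8) give

$$
\limsup E|\Lambda(h)-X'\wedge L|\le\omega(L)+CL\varepsilon .
$$

Let $\varepsilon\to0$ and then $L\to\infty$. This proves the expansion in (ii) for each fixed $h$.

*Step 4: uniformity.* We use a moment argument in the manner of [10]. Let $p_h$ be the density of the data at $\theta_h$, and let $q_h$ be the complete-data density under $Q_0$.

Uniformly for bounded $h$, the derivatives of $\log q_h$ of orders one to three have bounded moments of all orders under $q_h$. For first derivatives this is Rosenthal's inequality. The higher derivatives are bounded by averages of variables with bounded moments.

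For a derivative $\partial^\kappa$ of order at most three, $\partial^\kappa p_h/p_h$ is the conditional expectation of $\partial^\kappa q_h/q_h$ given $\mathcal Y$. It therefore also has bounded moments under $p_h$.

Fix $k>\dim\theta$. The derivative $\partial^\kappa\Lambda^{1/k}$ equals $\Lambda^{1/k}$ times a polynomial in these ratios, so $E|\partial^\kappa\Lambda^{1/k}(h)|^k\le C$. On a ball, the Sobolev space $W^{3,k}$ embeds compactly in $C^2$. Thus $\Lambda^{1/k}$ is tight in $C^2$, and the pointwise expansion implies (ii).

By (i) and (ii), $\ell(\theta_h)$ is strictly concave on any fixed ball with probability tending to one. Its maximizer there is interior with probability arbitrarily close to one when the radius is large. Letting the radius grow slowly gives (iii).

*Step 5: the corollary.* If $h$ has no fast part, take $a=0$. Then (6) and Lemma 5 give $\|h^TS_N-T_{\mathcal D}\|\to0$.

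If $h$ has only a fast part, (8) approximates $h^TS_N$ by $T^+(a)$, which is uncorrelated with every $\mathcal G$-measurable variable. The components of $T_{\mathcal D}$ belonging to the different groups are also uncorrelated. So $\mathcal I_N$ is asymptotically block diagonal, and inverting its Gaussian blocks gives the stated representations.

If $\mathcal S$ is empty, then $T^+(a)=T(a)$, and (9) gives (2). ∎

### 5.2. Lemmas for the sparse terms

Number the sparse terms $1,\dots,k$. Let $E_t$ denote conditional expectation given $\mathcal Y^+$ and all sparse effects except those of term $t$. The operator $G=E_k\cdots E_1$ describes one sweep of a Gibbs sampler.

Write $F^\circ=F-E(F\mid\mathcal Y^+)$, and let $o_e$ be $\eta_e$ with its sparse part removed. If $\mathcal S$ is empty, $G$ is the identity and $F^\circ=0$.

**Lemma 1.** *There is $\varrho<1$ such that $\|GF^\circ\|\le\varrho\|F^\circ\|$ for all $F\in L^2$. If $F$ is smooth and it and its gradient have polynomial growth, then $\|\nabla_{\mathcal S}GF\|\le C\|F^\circ\|$.*

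*For fixed $m$ and $a$, we have $G^mT(a)=N^{-1/2}\sum_e\tau_e$, where $(\tau_e)$ is local and depends on $u_{\mathcal D}$ only through the $o_{e'}$ and $r_{e'}$. Each $\tau_e$, and each of its derivatives in $(o,r,x,u_{\mathcal S})$, is bounded by a polynomial in the sparse effects it involves, uniformly in $N$, $e$ and $o$.*

*Proof.* Work conditionally on $\mathcal Y^+$. The sparse effects have density proportional to $e^{-\Phi}$, where $cI\le\nabla^2\Phi\le CI$ by A3. We first show that

$$
\|F^\circ\|^2\le C\sum_t\|F-E_tF\|^2. \tag{10}
$$

An entropy version of this inequality is proved in [1].

Let $L_t\psi=\operatorname{div}_t\nabla_t\psi-\nabla_t\Phi\cdot\nabla_t\psi$ and $L=\sum_tL_t$. For smooth compactly supported $\psi$, Bochner's identity states that

$$
E(L\psi)^2=E\{|\nabla^2\psi|^2+\nabla\psi^T\nabla^2\Phi\,\nabla\psi\}.
$$

The same identity holds for $L_t$ with derivatives restricted to block $t$. Hence $\sum_t\|L_t\psi\|^2\le C\|L\psi\|^2$. Since $E_tL_t\psi=0$,

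$$
E(F\,L\psi)=\sum_tE\{(F-E_tF)L_t\psi\}\le C\Big(\sum_t\|F-E_tF\|^2\Big)^{1/2}\|L\psi\| .
$$

The functions $L\psi$ are dense among centred square-integrable functions [6], which proves (10).

Put $F_0=F^\circ$ and $F_t=E_tF_{t-1}$. Then

$$
\|F_0\|^2-\|F_k\|^2=\sum_t\|F_{t-1}-F_t\|^2,\qquad \|F_0-E_tF_0\|\le\|F_0-F_t\| .
$$

With (10), these give $\|F_0\|^2\le Ck^2(\|F_0\|^2-\|F_k\|^2)$, which is the contraction.

Next, $\nabla_tF_t=0$, and for $s<t$,

$$
\nabla_sF_t=E_t\nabla_sF_{t-1}-\operatorname{Cov}_t(F_{t-1},\nabla_s\Phi).
$$

The Poincaré inequality for block $t$ bounds the operator norm of $\operatorname{Cov}_t(\nabla_s\Phi)$ by $C$. The last term therefore has norm at most $C\|F^\circ\|$, and induction on $t$ gives the gradient bound.

Finally, assign the prior score of each sparse level to one of its observations. This writes $T(a)$ in the required form. Under $E_t$, the levels of $t$ are independent. Each has a Gaussian law tilted by a function with bounded gradient, and so has uniformly bounded moments. Thus $E_t$ enlarges the range of dependence by one step and preserves polynomial bounds. Differentiation only adds covariances with derivatives of the log-likelihood, which are polynomially bounded uniformly in $o$. ∎

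**Lemma 2.** *Fix $a$. Then $U=T_{\mathcal D}+T^+(a)$ is asymptotically $N(0,\lim\operatorname{Var}U)$. The conditional law of $R=T(a)-T^+(a)$ given $\mathcal Y^+$ converges in probability to $N(0,\varsigma^2)$, where $\varsigma^2=\lim\|R\|^2$.*

*Proof.* Run $m$ Gibbs sweeps from the true sparse effects, using independent auxiliary variables for each update. Let $T'$ be the value of $T(a)$ at the resulting state, and let $T^*=G^mT(a)$.

Given $\mathcal G$, the vector $(T(a),T',T^*)$ is centred, by stationarity. It is $N^{-1/2}$ times a sum whose terms have uniformly bounded fourth moments and a dependency graph of bounded degree. Such sums satisfy the central limit theorem [17, Section 3.2].

The conditional covariance matrix is an average of bounded local terms, so it converges to a constant by the law of large numbers. The vector is therefore asymptotically normal and asymptotically independent of $\mathcal G$. The variable $T_{\mathcal D}$ is asymptotically normal by the classical theorem. Since $\|T^*-T^+(a)\|\le\varrho^m\|R\|$, letting $m\to\infty$ gives the first claim and the unconditional limit law of $R$.

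Put $R'=T'-T^+(a)$ and $\phi=E(e^{\mathrm i\lambda R}\mid\mathcal Y^+)$. Lemma 1 gives

$$
\big|Ee^{\mathrm i\lambda(R-R')}-E|\phi|^2\big|\le\varrho^m,\qquad |E(RR')|\le\varrho^m\|R\|^2 .
$$

The difference $R-R'=T(a)-T'$ is asymptotically normal, with variance $2\varsigma^2+O(\varrho^m)$. Hence $E|\phi|^2\to e^{-\lambda^2\varsigma^2}$. Also $E\phi\to e^{-\lambda^2\varsigma^2/2}$, so $\phi$ converges in probability to this constant. ∎

### 5.3. Lemmas for the dense terms

Write the random part of (1) as $Zu$, with $Z=(Z_{\mathcal D},Z_{\mathcal S})$, and put $W=\operatorname{diag}(W_e)$. The Hessian of the negative log posterior density of all the effects is

$$
H=\operatorname{diag}(\Sigma_t^{-1})+Z^TWZ .
$$

For a random vector $g$ indexed like the effects, define $\|g\|_*^2=E(g^TH^{-1}g)$. Vectors indexed by only some of the effects are padded with zeros.

The Brascamp–Lieb inequality [5] states that $\operatorname{Var}F\le E\{\nabla F^T(\nabla^2\Phi)^{-1}\nabla F\}$ under a density proportional to $e^{-\Phi}$ with $\nabla^2\Phi>0$. Applied to the posterior, it gives

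$$
\|F-E(F\mid\mathcal Y)\|\le\|\nabla F\|_*. \tag{11}
$$

We have $H\ge cI$, $ZH^{-1}Z^T\le W^{-1}$ and $|Z_{\mathcal S}^Tf|\le C|f|$. Therefore

$$
\|g\|_*\le C\|g\|,\qquad \|Z_{\mathcal D}^Tf\|_*^2\le C\sum_eE(f_e^2/W_e). \tag{12}
$$

The second bound is a form of Thomson's principle for electrical flows.

**Lemma 3.** *(a) Let $t\in\mathcal D$ and $g=n_t^{-1/2}(B_j)_j$, where $j$ runs over the levels of $t$. Suppose that $E|B_j|^4\le C$. Suppose also that, for each $k\in t$, the averages of $B$ over the index of factor $k$ tend to zero in $L^2$, uniformly in the other indices. Then $\|g\|_*\to0$.*

*(b) For slow $l$, $\|\nabla(\nu_l^{1/2}\bar\alpha_l)\|_*\to0$.*

*Proof.* For a vector $\gamma$ indexed like the effects, define $A(i)\in\mathbb R^p$ by

$$
A_l(i)=\sum_{t\in\mathcal D:\ l\in\mathcal L_t}\gamma_{t,i_t,l}.
$$

We claim that if $\gamma$ is random and $\gamma^TH\gamma=o_p(N)$, then for each $\epsilon>0$ the fraction of cells with $|A(i)|>\epsilon$ is $o_p(1)$.

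By Cauchy–Schwarz and $\sum_e1/W_e=O_p(N)$, we have $N^{-1}\sum_e|(Z\gamma)_e|=o_p(1)$. Also $|Z_{\mathcal S}\gamma_{\mathcal S}|^2\le C|\gamma|^2=o_p(N)$. Hence, for each $\epsilon'>0$, the fraction of observations with $|x_e^TA(i(e))|>\epsilon'$ is $o_p(1)$.

As $\gamma$ varies, the sets $\{(x,i):|x^TA(i)|>\epsilon'\}$ are unions of two half-spaces in a space of dimension $O(\sum_{t\in\mathcal D}n_t)=o(N)$. The pairs $(x_e,i(e))$ are independent. By the Vapnik–Chervonenkis inequality, the empirical and expected fractions therefore differ by $o_p(1)$, uniformly in $\gamma$.

By A1 and the Paley–Zygmund inequality, $\Pr(|x^TA|>c|A|)\ge c$ for every $A\ne0$. Together with A4, this proves the claim.

(a) Take $\gamma=n_t^{1/2}H^{-1}g$. Then $\gamma^TH\gamma=O_p(n_t)$, and $g^TH^{-1}g=\langle B,\gamma_t\rangle$, where the inner product is the average over levels. The mean square of $\gamma_t$ over its levels is $O_p(1)$. For $t'\supsetneq t$, that of $\gamma_{t'}$ is $O_p(n_t/n_{t'})=o_p(1)$.

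For independent uniform cells $i$ and $i'$, define the mixed difference

$$
DA=\sum_{s\subseteq t}(-1)^{|s|}A(i\text{ with the coordinates in }s\text{ taken from }i').
$$

By the claim, $DA$ tends to zero in measure over $(i,i')$, in probability. The operator $D$ annihilates every term not containing $t$, and the terms strictly containing $t$ are negligible. So $D\gamma_t$ tends to zero in measure. It is bounded in mean square, and hence tends to zero in mean of order $4/3$.

Averaging $D\gamma_t$ over $i'$ gives $\mathcal C\gamma_t$, where $\mathcal C$ is the orthogonal projection that centres in every index of $t$. By assumption, $B-\mathcal CB\to0$ in mean square. Hölder's inequality now gives

$$
\langle B,\gamma_t\rangle=\langle B,\mathcal C\gamma_t\rangle+o_p(1)=o_p(1).
$$

Since $g^TH^{-1}g\le C|g|^2$ is bounded in $L^2$, its expectation also tends to zero.

(b) Let $g$ be the stated gradient, so that $|g|\le C$, and take $\gamma=\nu_l^{1/2}H^{-1}g$. Then $\gamma^TH\gamma\le C\nu_l$, and $g^TH^{-1}g$ is the average of $A_l$ over the cells. The mean square of $A_l$ over the cells is at most $C|\gamma|^2/\nu_l\le C$. By the claim, its average tends to zero in probability, and bounded convergence completes the proof. ∎

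For a function $f(x,i)$, which may depend on $u_{\mathcal D}$, put $f_e=f(x_e,i(e))$ and

$$
\mu(f)=E\big(N^{-1/2}Z_{\mathcal D}^Tf\mid u_{\mathcal D}\big).
$$

A function $\xi(x,u)$ is identified with $f(x,i)=\xi(x,u(i))$.

**Lemma 4.** *(a) $\|\mu(f)\|_*^2\le CN^{-1}\sum_eE(f_e^2/w_e)$.*

*(b) For bounded $\xi$,*

$$
\limsup_N\|\mu(\xi)\|_*\le C\sup\{E(\xi a):a\in\mathcal A,\ |a|_w\le1\}.
$$

*Proof.* (a) By (12) and (3), the bound holds for $N^{-1/2}Z_{\mathcal D}^Tf$. Given $u_{\mathcal D}$, this vector is a sum of independent terms. Its deviation from $\mu(f)$ therefore has squared norm at most $CN^{-1}\sum_eEf_e^2$. Now use (12) and $w_e\le1/4$.

(b) For $s\subseteq\{1,\dots,d\}$, let $\mathbb E_s$ denote expectation given $x$ and $(u_t)_{t\subseteq s}$. Define the analysis of variance components

$$
\xi_s=\sum_{s'\subseteq s}(-1)^{|s\setminus s'|}\,\mathbb E_{s'}\xi .
$$

Let $\Pi_s$ be the $L^2$ projection, in the variable $x$, onto the span of the $x_l$ with $l\in\mathcal L_t$ for some dense $t\supseteq s$.

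Then $\Pi\xi=\sum_s\Pi_s\xi_s$ is the unweighted orthogonal projection onto the $L^2$ closure of $\mathcal A$. It is bounded on $L^1$ and $L^\infty$. Let $\mathcal N$ be the set of bounded $\xi$ with $\Pi\xi=0$.

We first show that $\|\mu(\xi)\|_*\to0$ for $\xi\in\mathcal N$. Such a $\xi$ satisfies $E\{z_t\xi\mid(u_s)_{s\subseteq t}\}=0$ for every dense $t$.

Put $\pi(i)=N^{-1}\sum_e\Pr\{i(e)=i\}$ and $\tilde\xi(x,i)=n\pi(i)\xi(x,u(i))$. Let $\tilde\Pi$ be the analogue of $\Pi$ on the finite table, in which $\mathbb E_s$ averages over the indices outside $s$. Call the average of $E_x(z_t\tilde\xi)$ over the indices outside $t$ the $t$-margin of $\tilde\xi$.

The projection $\tilde\Pi$ preserves these margins, so $\mu(\xi)=\mu(f)$ for the bounded function $f=\tilde\Pi\tilde\xi/(n\pi)$. Moreover, $\tilde\Pi\tilde\xi$ is a fixed linear combination of the margins and their averages, with coefficients bounded in $x$.

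Consider two cells that agree on $t$ and differ in every other index. Their contributions to the $t$-margin are centred and independent given the effects they share. The margin thus has mean square $O(1/\min_kn_k)$. Hence $f\to0$ in $L^2$, and (a) gives $\|\mu(\xi)\|_*\to0$.

For general bounded $\xi$, part (a) now bounds $\limsup\|\mu(\xi)\|_*$ by $C$ times the distance from $\xi$ to $\mathcal N$ in $L^2(1/w)$. By duality, this distance equals

$$
\sup\{E(\xi a):\ |a|_w\le1,\ E(\xi'a)=0\text{ for all }\xi'\in\mathcal N\}.
$$

It remains to show that each such $a$ is a $|\cdot|_w$-limit of elements of $\mathcal A$.

Since $E(1/w)<\infty$, the function $a$ is integrable. For bounded $\varphi$ we have $\varphi-\Pi\varphi\in\mathcal N$, and hence $a=\Pi a$. Thus $a=\sum_sa_s$, where $a_s$ is a linear combination of the $x_l$ allowed by $\Pi_s$, with coefficients depending on $(u_t)_{t\subseteq s}$.

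By (3), $w$ satisfies the Muckenhoupt-type bound $\mathbb E_s(w)\,\mathbb E_s(1/w)\le C$. Therefore

$$
E\{w(\mathbb E_sa)^2\}\le E\{\mathbb E_s(w)\,\mathbb E_s(1/w)\,\mathbb E_s(wa^2)\}\le C|a|_w^2 ,
$$

and each $|a_s|_w$ is finite. Set $a_s$ to zero wherever its coefficient vector is large. By dominated convergence, this changes it arbitrarily little in $|\cdot|_w$. The resulting bounded coefficients can be approximated in $L^2$ by smooth compactly supported ones. Since $w\le1/4$, this gives the required approximation from $\mathcal A$. ∎

**Lemma 5.** *We have $\|T_{\mathcal D}-E(T_{\mathcal D}\mid\mathcal Y)\|\to0$. If $a$ satisfies (7), then*

$$
\limsup_N\|T^+(a)-E\{T^+(a)\mid\mathcal Y\}\|\le C\varepsilon,
$$

*where $C$ does not depend on $a$ or $\varepsilon$.*

*Proof.* The gradients of the $s_t(u_{tj})$ are i.i.d. over $j$, centred, and have all moments. So Lemma 3(a) applies to them. The coefficient of $\bar\alpha_l$ in $T_{\mathcal D}$ is $O(\nu_l^{1/2})$, so Lemma 3(b) applies to that part. The first claim now follows from (11).

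Let $T^*=G^mT(a)$. By Lemma 1, we can fix $m$ so large that, for all $N$,

$$
\|T^*-T^+(a)\|\le\varepsilon,\qquad\|\nabla_{\mathcal S}T^*\|\le\varepsilon. \tag{13}
$$

By (11) and (12), it suffices to show that $\limsup\|\nabla_{\mathcal D}T^*\|_*\le C\varepsilon$.

Put $\rho_e=N^{1/2}\partial T^*/\partial o_e$ and $\rho'_e=N^{1/2}\partial T^*/\partial r_e$. Both families are local. The component of $\nabla_{\mathcal D}T^*$ at level $j$ of term $t$ is

$$
N^{-1/2}\sum_{e:\,j_t(e)=j}\Big(z_{et}\rho_e+\rho'_e\frac{\partial a_e}{\partial u_t}\Big). \tag{14}
$$

By stationarity, $T^*$ has conditional mean zero for every value of $(o,r)$. Differentiating this identity gives

$$
E(\rho'_e\mid\mathcal G)=0,\qquad E(\rho_e\mid\mathcal G)=-N^{1/2}E[T^*\{y_e-b'(\eta_e)\}\mid\mathcal G]. \tag{15}
$$

*The fluctuating part.* Subtract from (14) its expectation given $u_{\mathcal D}$. Given $u_{\mathcal D}$, the observations split into a bounded number of classes, within each of which the centred summands are independent. Their moments given $\mathcal G$ are uniformly bounded.

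By A4 and Rosenthal's inequality, the centred sum over any $q$ levels, without the factor $N^{-1/2}$, has fourth moment at most $C'(qN/n_t)^2$. Here $C'$ may depend on $a$ and $m$. Taking $q=1$ and $q=n_k$ verifies the hypotheses of Lemma 3(a). The centred vector therefore tends to zero in $\|\cdot\|_*$.

*The conditional mean.* By (15), the conditional mean of (14) is $\mu(f_N)$, where

$$
f_N(x,i)=\frac1{N\pi(i)}\sum_e\Pr\{i(e)=i\}\,E\{\rho_e\mid x_e=x,\ i(e)=i,\ u_{\mathcal D}\}.
$$

This function is uniformly bounded. Under A4(b) or A4(c), it equals $\xi_N(x,u(i))$ for a nonrandom function $\xi_N$.

Under A4(a), $f_N$ averages a bounded function over the cells of the neighbours of $e$. Make two independent draws of those cells. With probability $1-O(1/\min_kn_k)$, no two of the drawn cells and $i$ share a level. Hence $f_N$ differs by $o(1)$ in $L^2$ from $\xi_N(x,u(i))$, where $\xi_N$ is the same average computed with independent fresh effects for the neighbours.

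By Lemma 1, the $\xi_N$ are uniformly bounded and locally uniformly Lipschitz. By the Arzelà–Ascoli theorem, we may assume that they converge pointwise to a bounded $\xi$. Lemma 4(a) then gives $\|\mu(f_N)-\mu(\xi)\|_*\to0$.

Fix $\tilde a\in\mathcal A$. By (15),

$$
E(\xi\tilde a)=\lim N^{-1}\sum_eE(\tilde a_e\rho_e)=-\lim E\{T^*T_0(\tilde a)\}.
$$

For every real $\lambda$, (7) gives $\lim\|T^+(a+\lambda\tilde a)\|^2\ge\lim\|T^+(a)\|^2-\varepsilon^2$. Minimizing over $\lambda$ yields

$$
\lim|E\{T^+(a)T_0(\tilde a)\}|\le\varepsilon\limsup\|T_0(\tilde a)\|\le C\varepsilon|\tilde a|_w .
$$

With (13), this shows that $|E(\xi\tilde a)|\le C\varepsilon|\tilde a|_w$. Lemma 4(b) completes the proof. ∎

### 5.4. A lemma for the information

**Lemma 6.** *$J(h)\ge c|h_{\rm fast}|^2$.*

*Proof.* We adapt the subset argument of [11]. The quantity $N\|T^+(a)\|^2$ is the expected Fisher information in the responses given $\mathcal G$, for the direction in which each $o_e$ changes at rate $r_e$ and the sparse-term parameters change at rates $(\dot\Gamma_t,\dot\Sigma_t)$. It is at least the sum of the informations in any conditionally independent groups of responses.

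Fix $t\in\mathcal S$. By A3, we can choose $cN$ pairs, each sharing a level of $t$ and of no other sparse term, such that different pairs share no sparse level. These pairs are independent given $\mathcal G$.

For one pair, $(\eta_1,\eta_2)$ is conditionally normal. Denote its variances by $\sigma_1,\sigma_2$ and its covariance by $\kappa=z_{1t}^T\Sigma_tz_{2t}$. Let $\pi_1$, $\pi_2$ and $\pi_{12}$ be the probabilities that the first, the second and both responses equal one. Use dots for directional derivatives. The information in the pair is at least $c(\dot\pi_1^2+\dot\pi_2^2+\dot\pi_{12}^2)$.

In the next two displays, expectations are conditional on $\mathcal G$. Put

$$
q_t=\dot\pi_{12}-\sum_{k=1}^2\frac{E\{b''(\eta_k)b'(\eta_{3-k})\}}{Eb''(\eta_k)}\,\dot\pi_k .
$$

The two ratios lie in $(0,1)$, so the information is at least $cq_t^2$. Changes in the means cancel from $q_t$, and Gaussian integration by parts gives

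$$
q_t=A\dot\kappa+B_1\dot\sigma_1+B_2\dot\sigma_2,\qquad A=E\{b''(\eta_1)b''(\eta_2)\}>0 .
$$

The coefficients are continuous in the covariates and dense effects, and do not involve $a$. Hence $J(h)\ge c\sum_tEq_t^2$, where the expectation uses the limiting law of a pair. Under A4(a) the two observations have independent dense effects in this limit, and under A4(c) they have the same ones.

We show that this quadratic form in $(\dot\Sigma_t)_{t\in\mathcal S}$ is positive definite. If it vanishes, then every $q_t$ vanishes on the support, by continuity.

Give the two observations the same dense effects, the same level covariates and the same $x$. Write $\kappa_t=z_t^T\Sigma_tz_t>0$ and $\sigma=\sum_t\kappa_t$. Then $q_t=A_t\dot\kappa_t+B_t\dot\sigma$, where $B_t$ is the value of $B_1+B_2$. We claim that

$$
A_t\kappa_t+B_t\sigma>0. \tag{16}
$$

To see this, multiply the centred pair $(\zeta_1,\zeta_2)$ by $1+s$, and shift the common mean at the rate $\dot o$ for which $E\{b''(\eta_1)(\zeta_1+\dot o)\}=0$. For this perturbation, $\dot\pi_1=\dot\pi_2=0$, $\dot\kappa_t=2\kappa_t$ and $\dot\sigma=2\sigma$. Therefore

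$$
A_t\kappa_t+B_t\sigma=\tfrac12\dot\pi_{12}=E\big[b''(\eta_1)(\zeta_1+\dot o)\,E\{b'(\eta_2)\mid\zeta_1\}\big].
$$

Up to a positive factor, this is the covariance of two strictly increasing functions of $\zeta_1$ under a tilted law. So (16) holds.

Summing the equations $q_t/A_t=0$ gives $\dot\sigma(1+\sum_tB_t/A_t)=0$. The second factor is positive by (16), so $\dot\sigma=0$ at every $x$ in the support.

Now let the two observations have arbitrary covariates in the support. Then $q_t=0$ gives $z_{1t}^T\dot\Sigma_tz_{2t}=0$, and A1 implies $\dot\Sigma_t=0$. Thus

$$
J(h)\ge c\sum_{t\in\mathcal S}|\dot\Sigma_t|^2. \tag{17}
$$

Finally, choose $cN$ single observations with no sparse level in common. For each of them,

$$
\dot\pi_1=E\{b''(\eta_1)\mid\mathcal G\}\Big(x^T\dot\beta+a+\sum_{t\in\mathcal S}z_t^T\dot\Gamma_tv_t\Big)+\tfrac12E\{b'''(\eta_1)\mid\mathcal G\}\,\dot\sigma_1 .
$$

On the event $|u|\le1$, the first conditional expectation is bounded below. Given $u$, the function $a$ is linear in the slow coordinates of $x$, whereas $\dot\beta$ is supported on the fast coordinates. By A1, uniformly in $a$,

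$$
E\dot\pi_1^2\ge c\Big(|\dot\beta|^2+\sum_{t\in\mathcal S}|\dot\Gamma_t|^2\Big)-C\sum_{t\in\mathcal S}|\dot\Sigma_t|^2 .
$$

Since $J(h)\ge c\inf_aE\dot\pi_1^2$, combining this with (17) proves the lemma. ∎

## 6. Discussion

We have obtained first-order likelihood theory for the multi-factor, random-slope logistic models used in practice, with sparse and dense factors present together and no relation between their sizes. Two features of the model do most of the work. The posterior is log-concave, and the logistic weights, although not bounded below, satisfy (3).

The result has several limitations.

- As in [16], the estimator is a suitable solution of the likelihood equations. We have not shown that it is the global maximizer.
- In contrast to the linear theory of [16], the random effects must be normal. Their covariance matrices must also be nonsingular.
- The dense factors must be completely crossed or sampled as in A4(a). Factors with both very small and very large levels are not covered.
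- Lemma 1 uses a bounded variance function, so Poisson responses require a further argument.
- The theorem concerns the exact likelihood. It gives no guarantee for estimators based on a numerical approximation to it.
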